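\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bS}{\mathbb S}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\KK}{\mathcal K}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathfrak X}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Int}{int}

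\begin{document}

\title[Mating punctured sphere groups with polynomials]{Mating punctured sphere groups with polynomials via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mj and Mukherjee proved that Bowen-Series maps and higher Bowen-Series maps of punctured sphere groups can be conformally mated with all polynomials in principal hyperbolic components. We give a short proof that avoids David homeomorphisms. Every such mating comes, by one quasiconformal surgery, from the Schwarz reflection of a hypocycloid. The exterior of the hypocycloid splits into convex pieces on which the inverse branches of the reflection decrease Euclidean distance. A fixed point argument then produces the welding curve, with no analysis of the parabolic points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The parallel between Kleinian groups and rational maps was noticed by Fatou and organized into a dictionary by Sullivan \cite{Sul85}. Each theory has a way of joining two of its objects along a common boundary: simultaneous uniformization for groups \cite{Ber60}, and mating for polynomials. Bullett and Penrose \cite{BP94} joined one object of each kind, using algebraic correspondences. Mj and Mukherjee \cite{MM1} did so with single-valued maps. They replace a Fuchsian group by a piecewise M\"obius covering of the circle with the same orbits, either a Bowen-Series map \cite{BS79} or one of their higher Bowen-Series maps, and mate this covering with a polynomial.

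To state their mateability theorem, let $d\geq2$. Let $G_d$, $G_{d,1}$, $G_{d,2}$ be the Fuchsian groups recalled in Section~\ref{sec-bs}. The first uniformizes a sphere with $d+1$ punctures. The other two uniformize spheres with $d$ punctures and one, respectively two, orbifold points of order two. Write $\BB(\Gamma_0)$ for the Bers slice of a Fuchsian group $\Gamma_0$, and $\HH_\delta$ for the hyperbolic component of degree $\delta$ polynomials that contains $z^\delta$.

\begin{thmx}[{\cite[Theorem~A; Theorems~3.7 and~4.5]{MM1}}]\label{thm-main}
Let $\Gamma_0$ be one of $G_d$, $G_{d,1}$, $G_{d,2}$, and let $\Gamma\in\BB(\Gamma_0)$.
\begin{enumerate}
\item The Bowen-Series map of $\Gamma$ is conformally mateable with every $P\in\HH_\delta$. Here $\delta=2d-1$ for $G_d$ and $G_{d,2}$, and $\delta=2d-2$ for $G_{d,1}$.
\item If $\Gamma_0=G_d$, the higher Bowen-Series map of $\Gamma$ is conformally mateable with every $P\in\HH_{d^2}$.
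\end{enumerate}
\end{thmx}

The difficulty is that the gluing homeomorphism matches repelling points with parabolic ones, so it is not quasisymmetric. The proof in \cite{MM1} handles this with three substantial results: the David extension theorem for circle conjugacies of Lyubich, Merenkov, Mukherjee and Ntalampekos \cite{LMMN}, David's integrability theorem \cite{Dav88}, and the conformal removability of David circles \cite{LMMN}. Recent extensions of the theorem treat cusps by David surgery as well \cite{LuMM26a,LuMM26b}.

\begin{qn}\label{qn-main}
Is there a direct proof of Theorem~\ref{thm-main} that uses only classical conformal and quasiconformal mapping?
\end{qn}

We give such a proof. It has three steps.
\smallskip

\noindent\emph{Reduction to one reflection map.} Let $\rho$ be the piecewise reflection in the sides of a regular ideal $n$-gon. The Bowen-Series maps are quasiconformally conjugate to $\iota\circ\rho$, where $\iota$ is a mirror symmetry of the polygon. The higher Bowen-Series maps are quasiconformally conjugate to $\rho\circ\rho$. This is checked in Sections~\ref{sec-bs} and~\ref{sec-hbs}.
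\smallskip

\noindent\emph{An explicit welding.} Reflection in each side of the hypocycloid with $n$ cusps extends to an anticonformal involution $s_j$ of a doubly slit plane. The radial rays from the cusps cut the exterior of the hypocycloid into $n$ \emph{convex} sets $X_k$, and $s_j$ has derivative of norm less than one on $X_k$ for $k\neq j$. Iteration therefore converges to a Jordan curve invariant under all the $s_j$ (Proposition~\ref{prop-curve}). The Riemann maps of its two sides turn the dynamics into $\rho$ and $\ov z^{\,n-1}$.
\smallskip

\noindent\emph{One quasiconformal surgery.} The measurable Riemann mapping theorem inserts an arbitrary $\Gamma$ on one side of the curve and an arbitrary $P$ on the other (Proposition~\ref{prop-mating}). The map we deform is already holomorphic across the curve, so we need to know nothing about the removability or the area of the curve.
\smallskip

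The two parts of Theorem~\ref{thm-main} are proved as Theorems~\ref{thm-bs} and~\ref{thm-hbs}, for every choice of gluing. We take only definitions from \cite{MM1}. The classical results that we quote are listed in Subsection~\ref{sec-classical}.

\begin{rmk}
The argument is specific to the maps in Theorem~\ref{thm-main}. David surgery also applies to abstract mateable maps and to certain Bers boundary groups \cite[Proposition~2.18, Theorem~D]{MM1}, and removability gives uniqueness of matings. These statements are not part of Theorem~\ref{thm-main}, and we do not reprove them.
\end{rmk}

\noindent\textbf{Earlier work.} The Schwarz reflection of the hypocycloid is already known to be a mating of $\rho$ with $\ov z^{\,n-1}$. This is due to Lee, Lyubich, Makarov and Mukherjee for $n=3$ \cite[Theorem~1.1]{LLMM}, and for all $n$ it is a case of a theorem of Lazebnik, Makarov and Mukherjee \cite[Theorem~A]{LaMM}. Those proofs define the limit set dynamically and must then show that it is locally connected, which involves the local dynamics at the cusps. We construct the curve first, and the convexity estimate of Lemma~\ref{lem-contract} replaces that analysis. We claim no novelty for the hypocycloid model or for its Euclidean expansion \eqref{eq-deriv}.

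The link between real-symmetric matings and Schwarz reflections, followed by quasiconformal deformation, appears in \cite{MM2}. There it serves to describe matings whose existence has already been proved, whereas we use it to prove existence. That higher Bowen-Series maps can arise as second iterates is observed in \cite[\S5.3]{MM1}. Our fixed point argument is modeled on Hutchinson's parametrization of self-similar curves \cite{Hut81} and Browder's theorem on weak contractions \cite{Bro68}. The surgery in Subsection~\ref{sec-surgery} follows Douady and Hubbard \cite{DH85}.

\section{Model maps and the mating framework}\label{sec-framework}

\subsection{The Nielsen map and two model maps}

Fix $n\geq3$, and put $m=n-1$ and $\omega=e^{2\pi i/n}$. Indices are read modulo $n$. Let $I_j\subset\bS^1$ be the open counterclockwise arc from $\omega^j$ to $\omega^{j+1}$, and let $C_j$ be the geodesic of $\D$ with the same endpoints. These geodesics bound the regular ideal polygon $\Pi$. Its symmetry group $\Delta$ is generated by $z\mapsto\omega z$ and $z\mapsto\ov z$.

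Let $H_j\subset\ov\D$ be the compact region between $C_j$ and $I_j$, and let $\rho_j$ be the reflection in $C_j$. The \emph{Nielsen map} is the continuous map
\[
\rho:H=\textstyle\bigcup_jH_j\to\ov\D,\qquad \rho=\rho_j\ \text{ on }H_j.
\]

\begin{defn}\label{def-model}
A \emph{model map} $A_0:\DD_0\to\ov\D$ of degree $\delta$ is one of the following.
\begin{itemize}
\item \emph{Type I:} $A_0=\iota\circ\rho$ for a reflection $\iota\in\Delta$, with $\DD_0=H$ and $\delta=m$.
\item \emph{Type II:} $A_0=\rho\circ\rho$, with $\DD_0=\bigcup_{k\neq j}\rho_j(H_k)$ and $\delta=m^2$.
\end{itemize}
\end{defn}

\subsection{Conformal mating}

Let $P\in\HH_\delta$. Its filled Julia set $\KK(P)$ is a closed Jordan disk bounded by the Julia set $\JJ(P)$. Let $K\subset\hC$ be another closed Jordan disk, and let $A:\DD\to K$ be continuous, where $\partial K\subset\DD\subset K$. Orient both curves as boundaries of their disks. A \emph{gluing} is an orientation-reversing homeomorphism $\eta:\JJ(P)\to\partial K$ with $\eta\circ P=A\circ\eta$. For Jordan disks, the definition in \cite[\S2.3]{MM1} takes the following form.

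\begin{defn}\label{def-mating}
A \emph{conformal mating} of $A$ and $P$ along $\eta$ is a continuous map $F:\mathrm{Dom}(F)\subsetneq\hC\to\hC$, holomorphic in the interior of its domain, for which there are embeddings $\XX_P:\KK(P)\to\hC$ and $\XX_A:K\to\hC$, conformal on the interiors, such that:
\begin{enumerate}
\item the images of $\XX_P$ and $\XX_A$ cover $\hC$;
\item $\XX_P(z)=\XX_A(w)$ exactly when $z\in\JJ(P)$ and $w=\eta(z)$;
\item $\mathrm{Dom}(F)=\XX_P(\KK(P))\cup\XX_A(\DD)$;
\item $F\circ\XX_P=\XX_P\circ P$ on $\KK(P)$, and $F\circ\XX_A=\XX_A\circ A$ on $\DD$.
\end{enumerate}
The maps $A$ and $P$ are \emph{conformally mateable} if such $\eta$ and $F$ exist.
\end{defn}

\subsection{Classical results}\label{sec-classical}

Apart from elementary function theory, plane topology and the basic properties of quasiconformal maps, we use the following facts.
\begin{enumerate}
\item[(a)] A conformal or quasiconformal homeomorphism of $\D$ onto a Jordan domain extends to a homeomorphism of the closures. A \emph{Riemann map} will always mean the extended map.
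\item[(b)] Every measurable $\mu$ on $\hC$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a quasiconformal homeomorphism of $\hC$. A quasiregular map with $\ov\partial F=0$ almost everywhere is holomorphic. See \cite{Ahl06}.
\item[(c)] The reflections in the sides of an ideal $n$-gon generate a free product of $n$ groups of order two, and the translates of the polygon form a locally finite tiling of $\D$ (Poincar\'e's polygon theorem).
\item[(d)] For $P\in\HH_\delta$, the set $\KK(P)$ is a closed Jordan disk whose interior is the basin of an attracting fixed point. This is the stability of hyperbolic maps \cite{MSS83}, applied to the component of $z^\delta$.
\end{enumerate}

\section{Conformal mating of the model maps}\label{sec-model}

\subsection{Reflections in the sides of a hypocycloid}

Consider the rational map
\[
f(z)=\frac{mz+z^{-m}}{n},\qquad f'(z)=\frac mn\,(1-z^{-n}).
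\]
It commutes with $\Delta$ and fixes each $\omega^j$. Put
\[
L_j=\omega^j[1,\infty),\qquad V_j=\C\setminus(L_j\cup L_{j+1}),\qquad \Sigma_j=\{rz:r>0,\ z\in I_j\}.
\]
Then $f$ maps each of $\omega^j(0,1]$ and $L_j$ homeomorphically onto $L_j$.

\begin{lemma}\label{lem-f}
\begin{enumerate}
\item $f$ is injective on $\hC\setminus\D$.
\item $f$ maps the sector $\Sigma_j$ conformally onto $V_j$.
\item The domain $X_j:=f(\Sigma_j\setminus\ov\D)$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
1) For finite $z,w$ of modulus at least one,
\[
f(z)-f(w)=\frac{z-w}{n}\Big(m-\sum_{a=1}^m z^{-a}w^{a-n}\Big).
\]
The bracket vanishes only if all $m\geq2$ summands equal $1$. Dividing the first summand by the second then gives $z=w$.

2) The solutions of $f(z)=w$ are the roots of $mz^n-nwz^m+1$. For $w\in V_j$ they avoid $\partial\Sigma_j$. Since $V_j$ is connected, the number of roots in $\Sigma_j$ is constant on $V_j$. At $w=0$ this number is one.

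It remains to see that no $z\in\Sigma_j$ is mapped to a slit. Otherwise $f(z)=f(z')$ for some $z'\in\partial\Sigma_j$. As $f$ is open, there are disjoint neighborhoods $O\subset\Sigma_j$ of $z$ and $O'$ of $z'$ with $f(O')\subset f(O)$. The nonempty open set $f(O'\cap\Sigma_j)$ contains a point of $V_j$. That point has two preimages in $\Sigma_j$, a contradiction.

3) We may take $j=0$. By (1), the boundary of $X_0$ comes in from infinity along $L_0$, follows $f(I_0)$ and leaves along $L_1$, with $X_0$ on its right. We have
\[
\frac{d}{d\theta}f(e^{i\theta})=\frac{2m}{n}\,\sin\frac{n\theta}{2}\;e^{i(\pi-(n-2)\theta/2)},\qquad 0<\theta<\frac{2\pi}n.
\]
So the tangent has argument $\pi$ on $L_0$, argument decreasing from $\pi$ to $2\pi/n$ on $f(I_0)$, and argument $2\pi/n$ on $L_1$. The curve thus turns only to the right, through a total angle less than $\pi$. After a rotation it is the graph of a concave function, and $X_0$ is the region below the graph.
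\end{proof}

The Jordan domain $\Omega=f(\hC\setminus\ov\D)$ is the exterior of a hypocycloid with cusps $\omega^j$ and open sides $\gamma_j=f(I_j)$. Taking closures of the $X_j$ in $\C$, we get from Lemma~\ref{lem-f}(1) the disjoint unions
\begin{equation}\label{eq-partition}
\ov\Omega\setminus\{\infty\}=\bigsqcup_j\,(X_j\sqcup\gamma_j\sqcup L_j),\qquad
\ov{X_j}=X_j\sqcup\gamma_j\sqcup L_j\sqcup L_{j+1}.
\end{equation}
Define the \emph{Schwarz reflection} $\sigma:\ov\Omega\to\hC$ and the \emph{side reflections} $s_j:V_j\to V_j$ by
\[
\sigma(f(z))=f(1/\ov z)\quad(|z|\geq1),\qquad\quad s_j(f(z))=f(1/\ov z)\quad(z\in\Sigma_j).
\]

The map $\sigma$ is continuous, and antiholomorphic in $\Omega$. Its only pole is at $\infty$ and has order $m$. It fixes $\omega^j$ and preserves $L_j\setminus\{\omega^j\}$.

The map $s_j$ is an anticonformal involution with fixed set $\gamma_j$. It exchanges $X_j$ with $f(\Sigma_j\cap\D)=\C\setminus\ov{X_j}$, a domain containing $0$. Each of $\omega^j,\omega^{j+1}$ is its own only $f$-preimage in $\ov{\Sigma_j}$. Hence $s_j$ extends to a homeomorphism of $V_j\cup\{\omega^j,\omega^{j+1}\}$ fixing these two points. Finally, $\sigma=s_j$ on $X_j\cup\ov{\gamma_j}$.

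\begin{lemma}\label{lem-contract}
For every $\ep>0$ there is $\lambda\in(0,1)$ such that
\[
|s_j(x)-s_j(y)|\leq\lambda|x-y|+(1-\lambda)\ep\qquad\text{whenever }k\neq j\text{ and }x,y\in X_k.
\]
\end{lemma}

\begin{proof}
For $z\in\Sigma_j$, the chain rule gives
\begin{equation}\label{eq-deriv}
\|Ds_j(f(z))\|=\frac{|1-z^n|}{|z|^2\,|1-z^{-n}|}=|z|^{n-2}.
\end{equation}
If $f(z)\in X_k$ then $|z|<1$, so $\|Ds_j\|<1$ on $X_k$. Remove from $X_k$ the open disks of radius $\ep/4$ about $\omega^j$ and $\omega^{j+1}$. By \eqref{eq-partition}, the closure of what remains is disjoint from $f(\ov{I_j})$. The corresponding points $z$ therefore stay away from $\bS^1$, and $\|Ds_j\|\leq\lambda<1$ there. We choose one $\lambda$ for all pairs $j\neq k$.

By convexity the segment $[x,y]$ lies in $X_k$. Its part inside the two disks has length $\ell\leq\ep$. So its image has length at most $\lambda(|x-y|-\ell)+\ell$.
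\end{proof}

\subsection{An invariant Jordan curve}

\begin{prop}\label{prop-curve}
There is a $\Delta$-invariant Jordan curve $J\subset\bigcup_j\ov{X_j}$ such that $J\cap L_j=\{\omega^j\}$ and $s_j(J)=J=\sigma(J)$ for all $j$.
\end{prop}

\begin{proof}
Let $q(t)=t^{-m}$ on $\bS^1$. This map fixes each $\omega^j$ and sends $I_j$ homeomorphically onto $\bS^1\setminus\ov{I_j}$.
\smallskip

\noindent\textbf{Step 1: Construction.} Let $\CC$ be the set of continuous maps $v:\bS^1\to\C$ with $v(\omega^j)=\omega^j$ and $v(I_j)\subset X_j$ for all $j$. It is nonempty because each $X_j$ is convex. For $v\in\CC$ define
\[
\TT v=s_j\circ v\circ q\quad\text{on }\ov{I_j}.
\]
By \eqref{eq-partition} we have $v(q(I_j))\subset\C\setminus\ov{X_j}=s_j(X_j)$. Hence $\TT v\in\CC$ and $\sigma\circ\TT v=v\circ q$.

Let $v,w\in\CC$ and $t\in\ov{I_j}$. If $q(t)$ is a power of $\omega$, then $\TT v(t)=\TT w(t)$. Otherwise $v(q(t))$ and $w(q(t))$ lie in the same $X_k$, with $k\neq j$. So for any pair $\ep,\lambda$ from Lemma~\ref{lem-contract}, in the supremum norm,
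\[
\|\TT v-\TT w\|\leq\lambda\|v-w\|+(1-\lambda)\ep .
\]
By induction,
\begin{equation}\label{eq-iterate}
\|\TT^Nv-\TT^Nw\|\leq\lambda^N\|v-w\|+\ep\qquad(N\geq0).
\end{equation}
The numbers $a_M=\|\TT^Mv-v\|$ satisfy $a_{M+1}\leq\lambda a_M+\ep+a_1$, so they are bounded. Now take $w=\TT^Mv$ in \eqref{eq-iterate}. Since $\ep$ is arbitrary, $(\TT^Nv)_N$ is a Cauchy sequence. Its uniform limit $u$ satisfies
\begin{equation}\label{eq-u}
u(\omega^j)=\omega^j,\qquad u(I_j)\subset\ov{X_j},\qquad \sigma\circ u=u\circ q.
\end{equation}
By \eqref{eq-iterate}, $u$ does not depend on $v$. Conjugation by an element of $\Delta$ preserves $\CC$ and commutes with $\TT$, so $u$ commutes with $\Delta$. Put $J=u(\bS^1)$.
\smallskip

\noindent\textbf{Step 2: Injectivity.} If two points of $\bS^1$ are at angular distance $\theta<2\pi/n$, their $q$-images are at distance $m\theta$ or $2\pi-m\theta$, and the latter exceeds $2\pi/n$. Consequently:
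\begin{equation}\label{eq-expansive}
\text{two points whose $q$-orbits stay at distance less than $2\pi/n$ are equal.}
\end{equation}

Suppose that $u(t)\in L_j$. Since $\sigma(L_j)=L_j$, the whole orbit of $t$ is mapped by $u$ into $L_j$. By \eqref{eq-partition} and \eqref{eq-u}, this orbit stays in $I_{j-1}\cup\{\omega^j\}\cup I_j$. Then \eqref{eq-expansive} gives $t=\omega^j$. Thus $u^{-1}(L_j)=\{\omega^j\}$, and so $u(I_j)\subset X_j\cup\gamma_j$.

It follows from \eqref{eq-partition} that $u(t)=u(t')$ is possible only if $t=t'$ or $t,t'$ lie in the same arc $I_j$. But $u(t)=u(t')$ implies $u(q^N(t))=u(q^N(t'))$ for all $N$. So \eqref{eq-expansive} gives $t=t'$, and $J$ is a Jordan curve.
\smallskip

\noindent\textbf{Step 3: Invariance.} By \eqref{eq-u}, $\sigma(J)=J$. On $u(\ov{I_j})$ we have $s_j=\sigma$, so $s_j$ maps this arc onto $u(\bS^1\setminus I_j)$. Being an involution, $s_j$ exchanges the two arcs and preserves $J$.
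\end{proof}

\subsection{Dynamics on the two sides of the curve}

Let $U$ and $U^*$ be the components of $\hC\setminus J$, with $\infty\in U^*$. Both are $\Delta$-invariant.

\begin{prop}\label{prop-sides}
\begin{enumerate}
\item There is a Riemann map $\psi:\ov\D\to\ov U$ commuting with $\Delta$ such that $\psi(H)\subset\ov\Omega$ and $\sigma\circ\psi=\psi\circ\rho$ on $H$.
\item $U^*\subset\Omega$ and $\sigma(U^*)\subset U^*$.
\end{enumerate}
\end{prop}

\begin{proof}
1) Each ray $L_j\setminus\{\omega^j\}$ is unbounded and misses $J$, so it lies in $U^*$. Hence $s_j$ is defined on $\ov U$. The image $s_j(\ov U)$ is a compact topological disk in $\C$ with boundary $J$, so it equals $\ov U$.

The rotation by $\omega$ has a fixed point in the closed disk $\ov U$, and $0\notin J$. Thus $0\in U$. Let $\psi$ be the Riemann map with $\psi(0)=0$ and $\psi(1)=1$. The Riemann map $\omega^{-1}\psi(\omega z)$ has the same value and derivative as $\psi$ at $0$, and the Riemann map $\ov{\psi(\ov z)}$ has the same values at $0$ and $1$. So both equal $\psi$. Hence $\psi$ commutes with $\Delta$ and fixes every $\omega^j$.

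Now $\psi^{-1}\circ s_j\circ\psi$ is an anticonformal involution of $\D$, that is, the reflection in a geodesic. It fixes $\omega^j$ and $\omega^{j+1}$, so
\begin{equation}\label{eq-reflection}
s_j\circ\psi=\psi\circ\rho_j.
\end{equation}
In particular $\psi$ maps $\D\setminus C_j$ into $V_j\setminus\gamma_j=X_j\sqcup s_j(X_j)$. The component containing $0$ goes into $s_j(X_j)$, so the other goes into $X_j$. Therefore $\psi(H_j)\subset\ov{X_j}\cap\ov U\subset X_j\cup\ov{\gamma_j}$. On this set $\sigma=s_j$, and \eqref{eq-reflection} gives the claim.

2) By \eqref{eq-reflection}, $\psi(\ov{C_j})$ is a subarc of $\ov{\gamma_j}$. The two arcs have the same endpoints, so they coincide. Thus $\partial\Omega\subset\ov U$, and the connected set $U^*\ni\infty$ lies in $\Omega$. A point of $U^*\cap X_j$ is mapped into $U^*$, because $\sigma=s_j$ there and $s_j(\ov U)=\ov U$. The rest of $U^*$ consists of $\infty$ and the rays $L_j\setminus\{\omega^j\}$, which $\sigma$ preserves.
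\end{proof}

We can now write down a mating of each model map with $z^\delta$.

\begin{cor}\label{cor-base}
Let $A_0:\DD_0\to\ov\D$ be a model map of degree $\delta$. On the set $E=\psi(\DD_0)\cup\ov{U^*}$ put
\[
F_0=\iota\circ\sigma\quad\text{(type I)},\qquad F_0=\sigma\circ\sigma\quad\text{(type II)}.
\]
Then $F_0$ is continuous on $E$ and holomorphic in $\Int E$, and $F_0\circ\psi=\psi\circ A_0$ on $\DD_0$. Moreover, there is a Riemann map $\beta:\ov\D\to\ov{U^*}$ with $F_0(\beta(z))=\beta(z^\delta)$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop-sides} we have $E\subset\ov\Omega$, and for type II also $\sigma(E)\subset\ov\Omega$. So $F_0$ is defined and continuous, and the same proposition gives $F_0\circ\psi=\psi\circ A_0$. Since $\Omega$ is a Jordan domain, $\Int E\subset\Omega$. Since $\sigma$ is open on $\Omega$, for type II also $\sigma(\Int E)\subset\Omega$. Thus on $\Int E$ the map $F_0$ is a composition of two antiholomorphic maps.

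The map $F_0$ preserves $U^*$ and $J$. Its only pole in $U^*$ is $\infty$, of order $\delta$. A Riemann map with $\beta(0)=\infty$ therefore conjugates it to the Blaschke product $cz^\delta$ for some $|c|=1$. Precomposing $\beta$ with a rotation makes $c=1$.
\end{proof}

\subsection{Quasiconformal surgery and conformal mating}\label{sec-surgery}

The next lemma is standard; we include its proof.

\begin{lemma}\label{lem-poly}
For $P\in\HH_\delta$ there is a homeomorphism $h:\ov\D\to\KK(P)$, quasiconformal in $\D$, such that $h(z^\delta)=P(h(z))$ for all $z\in\ov\D$ near $\bS^1$.
\end{lemma}

\begin{proof}
By (a) and (d), we may replace $P|_{\KK(P)}$ by a Blaschke product $B$ of degree $\delta$ with $B(0)=0$. Choose $r<1$ larger than the modulus of every critical value of $B$ in $\D$. By the Schwarz lemma and the Riemann-Hurwitz formula, the sets $Q_N=\{|B^{\circ N}|\leq r\}$, $N\geq0$, are smooth closed disks that exhaust $\D$, and $Q_N\subset\Int Q_{N+1}$. Consider the closed annuli $R_N=Q_{N+1}\setminus\Int Q_N$. The maps $B:R_{N+1}\to R_N$ and $B:\partial Q_1\to\partial Q_0$ are unbranched coverings of degree $\delta$. Define $Q'_N$ and $R'_N$ in the same way for $z^\delta$.

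Choose an orientation-preserving diffeomorphism $h:Q_1'\to Q_1$ that is the identity on $Q_0'=Q_0$ and satisfies $B(h(z))=z^\delta$ on $\partial Q_1'$. Extend it successively to maps $R'_N\to R_N$, $N\geq1$, by the rule $B(h(z))=h(z^\delta)$, each time taking the lift that matches $h$ on the inner boundary. Lifting does not change the maximal dilatation. So we obtain a quasiconformal homeomorphism of $\D$, which extends to $\ov\D$ by (a).
\end{proof}

\begin{prop}\label{prop-mating}
Let $A_0:\DD_0\to\ov\D$ be a model map of degree $\delta$. Let $\phi:\ov\D\to K\subset\hC$ be a homeomorphism, quasiconformal in $\D$, such that $A=\phi\circ A_0\circ\phi^{-1}$ is holomorphic in the interior of $\DD=\phi(\DD_0)$. Then for every $P\in\HH_\delta$ gluings exist, and $A$ and $P$ have a conformal mating along each of them.
\end{prop}

\begin{proof}
With $\psi,\beta,h$ as above, consider the homeomorphisms
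\[
a=\psi\circ\phi^{-1}:K\to\ov U,\qquad b=\beta\circ h^{-1}:\KK(P)\to\ov{U^*}.
\]
Both are quasiconformal on the interiors. The first conjugates $A$ to $F_0$, and the second conjugates $P$ to $F_0$ near $\JJ(P)$.
\smallskip

\noindent\textbf{The gluing.} Since $U$ and $U^*$ induce opposite orientations on $J$, the map $\eta_0=a^{-1}\circ b|_{\JJ(P)}$ is a gluing. If $\eta$ is any gluing, then $e=h^{-1}\circ\eta_0^{-1}\circ\eta\circ h$ is an orientation-preserving homeomorphism of $\bS^1\cong\R/\Z$ that commutes with $z^\delta$. A lift $x\mapsto x+p(x)$ of $e$ satisfies $p(\delta x)=\delta p(x)+c$ with $c\in\Z$. As $p$ is bounded, $p\equiv-c/(\delta-1)$. So $e$ is a rotation commuting with $z^\delta$. Replacing $\beta$ by $\beta\circ e$, we may assume $\eta_0=\eta$.
\smallskip

\noindent\textbf{A quasiregular mating.} Define a continuous map $\widetilde F:E\to\hC$ by
\[
\widetilde F=a\circ A\circ a^{-1}\ \text{ on }\psi(\DD_0),\qquad \widetilde F=b\circ P\circ b^{-1}\ \text{ on }\ov{U^*}.
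\]
It is quasiregular in $U^*$, and it equals $F_0$ outside a compact subset of $U^*$. So it is quasiregular throughout $\Int E$.
\smallskip

\noindent\textbf{Straightening.} Let $\mu$ be the Beltrami coefficient of $a^{-1}$ on $U$, that of $b^{-1}$ on $U^*$, and zero on $J$. Then $\|\mu\|_\infty<1$, and $\widetilde F^*\mu=\mu$ almost everywhere in $\Int E$. Indeed, in $U$ and $U^*$ this holds because $A$ and $P$ are holomorphic. On $J\cap\Int E$ it holds because $\widetilde F(J)=J$ and $\widetilde F=F_0$ is holomorphic near each point of this set.

By (b) there is a quasiconformal homeomorphism $\Psi$ of $\hC$ with Beltrami coefficient $\mu$. Put
\[
F=\Psi\circ\widetilde F\circ\Psi^{-1}\ \text{ on }\Psi(E),\qquad \XX_A=\Psi\circ a,\qquad \XX_P=\Psi\circ b.
\]
In the interiors of their domains these three maps are quasiregular and preserve the standard conformal structure, so they are holomorphic by (b). Conditions (1)--(4) of Definition~\ref{def-mating} hold by construction, and $\Psi(0)\notin\Psi(E)$.
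\end{proof}

\section{Mateability of Bowen-Series maps}\label{sec-bs}

\subsection{The Fuchsian base groups}

The groups of \cite[\S\S3.1, 3.2]{MM1} have the regular ideal $n$-gon $\Pi$ as fundamental polygon. In each of them the side $C_j$ is paired with the side $\iota(C_j)$ by the M\"obius map $\iota\circ\rho_j$, where $n$ and the reflection $\iota\in\Delta$ are as follows.
\[
\begin{array}{c|c|c|c}
\Gamma_0 & n & \iota(z) & \text{sides paired with themselves}\\ \hline
G_d & 2d & \ov z & 0\\
G_{d,1} & 2d-1 & \ov z & 1\\
G_{d,2} & 2d & \omega\ov z & 2
\end{array}
\]
The formula is consistent on paired sides: if $\iota(C_j)=C_k$, then $(\iota\circ\rho_j)^{-1}=\iota\circ\rho_k$. The (canonically extended) \emph{Bowen-Series map} of $\Gamma_0$ acts on $H_j$ by the side pairing of $C_j$. In other words,
\begin{equation}\label{eq-bs}
\widehat A_{\Gamma_0,\mathrm{BS}}=\iota\circ\rho:H\to\ov\D.
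\end{equation}

\subsection{Mating Bers slice groups with polynomials}

A group $\Gamma\in\BB(\Gamma_0)$ is a Kleinian group $\phi_\Gamma\Gamma_0\phi_\Gamma^{-1}$, where $\phi_\Gamma$ is a quasiconformal homeomorphism of $\hC$ that is conformal outside $\ov\D$. Put $K(\Gamma)=\phi_\Gamma(\ov\D)$. The Bowen-Series map of $\Gamma$ is
\[
\widehat A_{\Gamma,\mathrm{BS}}=\phi_\Gamma\circ\widehat A_{\Gamma_0,\mathrm{BS}}\circ\phi_\Gamma^{-1}:\phi_\Gamma(H)\to K(\Gamma).
\]

\begin{theorem}\label{thm-bs}
Let $\Gamma_0$ and $n$ be as in the table, $\Gamma\in\BB(\Gamma_0)$ and $P\in\HH_{n-1}$. Then $\widehat A_{\Gamma,\mathrm{BS}}$ and $P$ are conformally mateable, along every gluing.
\end{theorem}

\begin{proof}
By \eqref{eq-bs}, $\widehat A_{\Gamma_0,\mathrm{BS}}$ is a model map of type I and degree $n-1$. In the interior of its domain, $\widehat A_{\Gamma,\mathrm{BS}}$ is locally an element of $\Gamma$, hence holomorphic. Apply Proposition~\ref{prop-mating} with $\phi=\phi_\Gamma$.
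\end{proof}

\section{Mateability of higher Bowen-Series maps}\label{sec-hbs}

\subsection{Higher Bowen-Series maps as second iterates}

Let $\Gamma_0=G_d$. In this section $n=d+1$, and $\Pi,C_j,H_j,\rho_j$ refer to the regular ideal $(d+1)$-gon.

The real diameter cuts the fundamental $2d$-gon of $G_d$ into two ideal $n$-gons. Let $D$ be the upper one. Number its sides $C'_1,\dots,C'_n$ counterclockwise, with $C'_n$ the diameter. Let $r_j$ be the reflection in $C'_j$, and let $H'_j\subset\ov\D$ be the compact region that $C'_j$ cuts off from $D$. The side pairings of $G_d$ are $g_j=r_j\circ r_n$, for $j<n$, and their inverses.

The \emph{higher Bowen-Series map} of \cite[\S4.1]{MM1} is defined as follows. Beyond the side $C'_j$, it is the Bowen-Series map of the fundamental polygon $\ov D\cup r_j(\ov D)$, in which $r_j(C'_k)$ is paired with $C'_k$ for $k\neq j$. Explicitly,
\begin{equation}\label{eq-hbs}
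\widehat A_{\Gamma_0,\mathrm{hBS}}=r_k\circ r_j\quad\text{on }r_j(H'_k),\qquad k\neq j.
\end{equation}
Up to the numbering of the sides, these are the three kinds of pieces listed in \cite{MM1}:
\[
g_k=r_k\circ r_n,\qquad g_j^{-1}=r_n\circ r_j,\qquad g_k\circ g_j^{-1}=r_k\circ r_j\qquad(j,k<n).
\]

\begin{lemma}\label{lem-hbs}
There is a homeomorphism $\chi$ of $\ov\D$, quasiconformal in $\D$, that conjugates the model map of type II to $\widehat A_{\Gamma_0,\mathrm{hBS}}$.
\end{lemma}

\begin{proof}
Uniformize the interiors of $\Pi$ and $D$ by the disk. Choose an orientation-preserving diffeomorphism of the closed disk that matches the two resulting $n$-tuples of vertices. This gives a homeomorphism $\chi:\ov\Pi\to\ov D$, quasiconformal in the interior, with $\chi(C_j)=C'_j$.

By (c), the rule $\chi\circ\rho_j=r_j\circ\chi$ extends $\chi$ to a homeomorphism of $\D$. It has the same maximal dilatation on every tile, and the tiles meet along analytic arcs. So it is quasiconformal, and it extends to $\ov\D$ by (a). It maps $\rho_j(H_k)$ onto $r_j(H'_k)$ and conjugates $\rho_k\circ\rho_j$ to $r_k\circ r_j$. Now compare \eqref{eq-hbs} with Definition~\ref{def-model}.
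\end{proof}

\subsection{Mating Bers slice groups with polynomials}

For $\Gamma\in\BB(G_d)$, the higher Bowen-Series map is $\widehat A_{\Gamma,\mathrm{hBS}}=\phi_\Gamma\circ\widehat A_{\Gamma_0,\mathrm{hBS}}\circ\phi_\Gamma^{-1}$, with values in $K(\Gamma)$.

\begin{theorem}\label{thm-hbs}
Let $\Gamma\in\BB(G_d)$ and $P\in\HH_{d^2}$. Then $\widehat A_{\Gamma,\mathrm{hBS}}$ and $P$ are conformally mateable, along every gluing.
\end{theorem}

\begin{proof}
The model map of type II has degree $(n-1)^2=d^2$. By Lemma~\ref{lem-hbs}, $\phi=\phi_\Gamma\circ\chi$ conjugates it to $\widehat A_{\Gamma,\mathrm{hBS}}$, which is locally an element of $\Gamma$ in the interior of its domain. Apply Proposition~\ref{prop-mating}.
\end{proof}

Theorems~\ref{thm-bs} and~\ref{thm-hbs} together prove Theorem~\ref{thm-main}.

\begin{rmk}
We never used that $\phi_\Gamma$ is conformal outside $\ov\D$. Both theorems therefore hold for every quasiconformal deformation of $\Gamma_0$ and every choice of the conjugating map. In particular, they hold for all Fuchsian groups in the Teichm\"uller space of $\Gamma_0$.
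\end{rmk}

\end{document}
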